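\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{exm}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[Subcritical multi-species Patlak-Keller-Segel system]{A short proof of global existence for the subcritical multi-species Patlak-Keller-Segel system}
\author{Claude}
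\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of He and Tadmor that the planar multi-species Patlak-Keller-Segel system with symmetric interactions and subcritical masses has a global free energy solution. Earlier proofs rest on the logarithmic Hardy-Littlewood-Sobolev inequality for systems. We replace it by one observation: by Young's inequality, the attraction between two species is controlled by the \emph{smaller} of their entropies per unit mass, and the subcritical condition is exactly what is needed to sum these minima. The solution is then obtained by weak compactness alone. The proof allows interactions of both signs and works under a weaker mass condition than the original one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider finitely many species of cells, labeled by $\al\in\II$, which move in the plane according to the Patlak-Keller-Segel (PKS) system
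\begin{equation}\label{PKS}
\left\{\begin{aligned}
&\pa_t n_\al+\na\cdot(n_\al\na c_\al)=\Delta n_\al,\qquad n_\al(\cdot,0)=n_{\al0},\\
&c_\al=\sum_{\beta\in\II}b_{\al\beta}\,K*n_\beta,\qquad K(z):=-\frac1{2\pi}\log|z|.
\end{aligned}\right.
\end{equation}
Here $n_\al\geq0$ is the density of species $\al$, and $c_\al$ is the chemical signal that it follows, so that $-\Delta c_\al=\sum_\beta b_{\al\beta}n_\beta$. A positive coefficient $b_{\al\beta}$ models attraction and a negative one models repulsion. The matrix $\bB=\{b_{\al\beta}\}$ is symmetric throughout.

For one species with $b_{11}=1$, the threshold for global existence is the mass $8\pi$. Blanchet, Dolbeault and Perthame \cite{BDP} constructed global free energy solutions below this mass using the logarithmic Hardy-Littlewood-Sobolev (log-HLS) inequality. Wei \cite{Wei} and Fournier and Tardy \cite{FT} later proved global existence without that inequality. The argument of \cite{FT} is very short, but it treats a single equation and does not give the free energy inequality.

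The multi-species model goes back to Wolansky \cite{W}. Global existence for subcritical masses was proved by He and Tadmor \cite{HT} and, for $b_{\al\beta}\geq0$, by Karmakar and Wolansky \cite{KW}. Both proofs import their entropy bound from the log-HLS inequality for systems of Shafrir and Wolansky \cite{SW}, which continues the work \cite{CSW}. The solution is then built in \cite{HT} from $L^p$ estimates, hypercontractivity, the Aubin-Lions lemma and a continuation criterion. In \cite{KW} it is built from a minimizing movement scheme and the flow interchange technique. The proof given here needs none of these tools.

We first fix the setting. The initial data satisfy
\begin{equation}\label{data}
n_{\al0}\geq0,\qquad (1+|x|^2)n_{\al0}\in L^1(\rr^2),\qquad n_{\al0}\log n_{\al0}\in L^1(\rr^2),
\end{equation}
and have masses $M_\al:=\int n_{\al0}>0$. Put $\bM=\{M_\al\}$, $M=\sum_\al M_\al$, $\bB_+=\{(b_{\al\beta})_+\}$ and
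\[
Q_{\bB,\bM}[\JJ]:=\frac{\sum_{\al,\beta\in\JJ}b_{\al\beta}M_\al M_\beta}{\sum_{\al\in\JJ}M_\al},\qquad\emptyset\neq\JJ\subset\II.
\]
The entropy of $\bn=\{n_\al\}$, its positive part and the second moment are
\[
S[\bn]=\sum_\al\int n_\al\log n_\al,\qquad S_+[\bn]=\sum_\al\int n_\al\log^+n_\al,\qquad V[\bn]=\sum_\al\int|x|^2n_\al .
\]
The free energy is $E[\bn]=S[\bn]-W[\bn]$, where
\begin{equation}\label{W}
W[\bn]=\frac12\sum_{\al,\beta}b_{\al\beta}\iint K(x-y)n_\al(x)n_\beta(y)\,dxdy .
\end{equation}
Its dissipation is
\begin{equation}\label{D}
\DD[\bn]=\sum_\al\int n_\al|\na\log n_\al-\na c_\al|^2=\sum_\al\int_{\{n_\al>0\}}\frac{|j_\al|^2}{n_\al},\qquad j_\al:=\na n_\al-n_\al\na c_\al .
\end{equation}

\begin{defn}[Global free energy solutions]
Let $n_\al\geq0$ be weakly continuous from $[0,\infty)$ to $L^1(\rr^2)$, with $n_\al(0)=n_{\al0}$. Suppose that, for every $T>0$, $S_+[\bn]+V[\bn]$ is bounded on $[0,T]$ and $\na n_\al,\ n_\al\na c_\al\in L^1(\rr^2\times(0,T))$. We call $\bn$ a global free energy solution if it solves \eqref{PKS} in the sense of distributions and
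\begin{equation}\label{EI}
E[\bn(t)]+\int_0^t\DD[\bn(s)]\,ds\leq E[\bn_0]\qquad\text{for all }t\geq0.
\end{equation}
\end{defn}

\begin{thm}[Global existence for subcritical masses]\label{main}
Let $\bB$ be symmetric, let $\bn_0$ satisfy \eqref{data}, and assume that
\begin{equation}\label{sub}
Q^*:=\max_{\emptyset\neq\JJ\subset\II}Q_{\bB_+,\bM}[\JJ]<8\pi .
\end{equation}
Then \eqref{PKS} has a global free energy solution. This solution conserves each mass $M_\al$, belongs to $L^2(\rr^2\times(0,T))$ for every $T>0$, and satisfies
\begin{equation}\label{virial}
V[\bn(t)]=V[\bn_0]+4M\Big(1-\frac{Q_{\bB,\bM}[\II]}{8\pi}\Big)t .
\end{equation}
\end{thm}

The main theorem of He and Tadmor \cite[Theorem 1.1]{HT} assumes that $\bB_+\neq\mathbf 0$ and
\begin{equation}\label{HTcond}
Q_{\bB_+,\bM}[\JJ]<Q_{\bB_+,\bM}[\II]<8\pi\qquad\text{for all }\emptyset\neq\JJ\subsetneq\II .
\end{equation}
This implies \eqref{sub}, so their theorem is contained in Theorem \ref{main}. For $\bB=\bB_+$, condition \eqref{sub} is the one used in \cite{KW}.

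\begin{exm}[{\bf Two species that attract each other}]
If $b_{11}=b_{22}=0$ and $b_{12}=1$, then both \eqref{sub} and \eqref{HTcond} read $(M_1^{-1}+M_2^{-1})^{-1}<4\pi$.
\end{exm}

\begin{exm}[{\bf Two species that repel each other}]
If $b_{11}=b_{22}=1$ and $b_{12}\leq0$, then \eqref{sub} reads $\max\{M_1,M_2\}<8\pi$. Condition \eqref{HTcond} fails for all masses, because $Q_{\bB_+,\bM}[\II]=(M_1^2+M_2^2)/(M_1+M_2)\leq\max\{M_1,M_2\}$.
\end{exm}

\begin{rmk}
Our solution is \emph{physically relevant} in the terminology of \cite{HT}. It is therefore the solution to which the smoothness and uniqueness theorems of that paper refer. We neither use nor reprove those theorems.
\end{rmk}

The mass condition enters only in Proposition \ref{key}. The inequality stated there can also be deduced from \cite{SW}; what we contribute is its proof. The closest earlier idea is that of Shafrir and Wolansky \cite{SW2}, who derive the inequality for systems from a two-function inequality by linear programming. We need only the easiest two-function estimate, in which one of the two densities pays for the whole interaction. It is the dual form of the inequality of Brezis and Merle \cite{BM}. Linear programming is replaced by the layer-cake formula.

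The other ingredients are known, and we prove them in the form we need. The kernel is regularized in the manner of \cite{BDP,HT}. The $L^2$ bound adapts \cite[Lemma 2.2]{EM} and uses the truncation of \cite{JL}. The limit is taken by weak convergence away from the diagonal, much as in \cite{FT}. The duality argument for the dissipation is standard in the theory of gradient flows \cite{AGS}.

In Section 2 we solve a regularized system and compute the evolution of its free energy and second moment. In Section 3 we prove the entropy estimate and then Theorem \ref{main}.

\subsection{Notations}
We write $|\cdot|_p$ for the norm of $L^p(\rr^2)$, and we set
\[
\ell(z):=\log^+\frac1{|z|},\qquad \bar b:=\max_\al\sum_\beta|b_{\al\beta}|.
\]
The symbol $S_+$ is also applied to a single density. We let $\Gamma$ be the set of all $\bn$ with $n_\al\geq0$, $|n_\al|_1=M_\al$ and $S_+[\bn]+V[\bn]<\infty$. Constants $C$ depend only on $\bB$ and $\bM$, while $C_T$ may also depend on $\bn_0$ and $T$. Neither depends on the regularization parameter $\ep$.

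\section{Preliminaries}
We use Young's inequality in the form
\begin{equation}\label{Young}
uv\leq u\log u+e^v,\qquad u\geq0,\quad v\in\rr .
\end{equation}
The choice $u=n_\al(x)$, $v=-|x|^2$ bounds the negative part of $n_\al\log n_\al$ by $|x|^2n_\al+e^{-|x|^2}$. Hence
\begin{equation}\label{neg}
S[\bn]\geq S_+[\bn]-V[\bn]-\pi|\II| .
\end{equation}
For $f\geq0$ and $L>1$ we also have
\begin{equation}\label{cheb}
\int_{\{f>L\}}f\leq\frac{S_+[f]}{\log L}.
\end{equation}
So a subset of $\Gamma$ on which $S_++V$ is bounded is uniformly integrable and tight. By the Dunford-Pettis theorem, it is relatively weakly sequentially compact in $L^1$. Moreover, if $\bn^k\rightharpoonup\bn$ weakly in $L^1$ within such a set, then
\begin{equation}\label{product}
\iint\psi(x,y)n^k_\al(x)n^k_\beta(y)\,dxdy\to\iint\psi(x,y)n_\al(x)n_\beta(y)\,dxdy
\end{equation}
for every continuous $\psi$ of at most linear growth. Indeed, this is clear for $\psi=\psi_1(x)\psi_2(y)$ with bounded factors. It extends to compactly supported $\psi$ by uniform approximation, and the second moments control the tails.

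Fix a smooth nondecreasing function $\zeta$ on $[0,\infty)$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Define
\[
K^\ep(z):=\frac1{2\pi}\int_{|z|}^1\zeta(r/\ep)\frac{dr}r\quad(0<\ep\leq1),\qquad K^0:=K .
\]
For $0\leq\ep\leq1$,
\begin{equation}\label{kernel}
K^\ep=K\ \text{ for }|z|\geq\ep,\qquad 0\leq K^\ep\leq\frac{\ell}{2\pi}\ \text{ for }|z|\leq1,\qquad|\na K^\ep(z)|\leq\frac1{2\pi|z|}.
\end{equation}
For $\ep>0$ the kernel is smooth and even, its derivatives of every positive order are bounded, and $-\Delta K^\ep=\zeta'(|z|/\ep)/(2\pi\ep|z|)$ is a probability density. The regularized system is
\begin{equation}\label{reg}
\pa_tn^\ep_\al+\na\cdot(n^\ep_\al\na c^\ep_\al)=\Delta n^\ep_\al,\qquad c^\ep_\al=\sum_\beta b_{\al\beta}K^\ep*n^\ep_\beta,\qquad n^\ep_\al(0)=e^{\ep\Delta}n_{\al0}.
\end{equation}
We write $W^\ep,E^\ep,\DD^\ep,j^\ep_\al$ for the quantities defined with $K^\ep$ in place of $K$. Let $X_k$ be the space of functions whose derivatives of order at most $k$ lie in $L^1((1+|x|^2)dx)$. Recall that $X_{k+2}\subset C_b^k(\rr^2)$.

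\begin{lem}\label{lem:reg}
For $0<\ep\leq1$, system \eqref{reg} has a positive solution with masses $M_\al$ that belongs to $C^1([0,\infty);X_k)$ for every $k$. It satisfies
\begin{gather}
V[\bn^\ep(t)]\leq V[\bn_0]+C(1+t),\label{Vreg}\\
E^\ep[\bn^\ep(t)]+\int_0^t\DD^\ep[\bn^\ep(s)]\,ds=E^\ep[\bn^\ep(0)].\label{Ereg}
\end{gather}
\end{lem}

\begin{proof}
We drop the superscript on $n$, $c$ and $j$. The initial data lie in every $X_k$, and
\[
|e^{t\Delta}f|_{X_k}+\sqrt t\,|\na e^{t\Delta}f|_{X_k}\leq C(1+t)|f|_{X_k},\qquad|f\,\na K^\ep*g|_{X_k}\leq C_{k,\ep}|f|_{X_k}|g|_1 .
\]
For $k\geq4$, the contraction principle applied to
\[
n_\al(t)=e^{t\Delta}n_\al(0)-\int_0^t\na\cdot e^{(t-s)\Delta}(n_\al\na c_\al)(s)\,ds
\]
gives a unique solution, continuous in $X_k$ and $C^1$ in $X_{k-2}$, which persists as long as its $X_k$ norm stays bounded. Each $n_\al$ is a bounded classical solution of a linear parabolic equation with bounded coefficients. It is therefore positive by the maximum principle, and $|n_\al|_1=M_\al$. The resulting bound on the Duhamel term is linear in the $X_k$ norm, so Gronwall's lemma with kernel $(t-s)^{-1/2}$ shows that the solution is global. By uniqueness it does not depend on $k$.

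We have $V[\bn(0)]=V[\bn_0]+4\ep M$. The symmetry of $\bB$ and \eqref{kernel} give
\[
\frac d{dt}V[\bn]=4M+\sum_{\al,\beta}b_{\al\beta}\iint(x-y)\cdot\na K^\ep(x-y)\,n_\al(x)n_\beta(y)\,dxdy\leq C,
\]
which proves \eqref{Vreg}.

Since $\pa_tn_\al=\na\cdot j_\al$, symmetry also gives $\frac d{dt}W^\ep[\bn]=-\sum_\al\int\na c_\al\cdot j_\al$. For the entropy, take $\eta>0$ and $\Phi_\eta(u)=\int_0^u(1+\log(r+\eta))\,dr$. Then
\[
\int\Phi_\eta(n_\al)\,\Big|_0^t=-\int_0^t\!\!\int\frac{|\na n_\al|^2}{n_\al+\eta}+\int_0^t\!\!\int\frac{n_\al}{n_\al+\eta}\na n_\al\cdot\na c_\al .
\]
Let $\eta\downarrow0$, using dominated convergence in the last term and monotone convergence in the others. We obtain $S[\bn]\big|_0^t=-\sum_\al\int_0^t\!\int\na\log n_\al\cdot j_\al$. Subtracting the identity for $W^\ep$ gives \eqref{Ereg}.
\end{proof}

\section{Global existence below the critical mass}
\subsection{The entropy estimate}
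The following proposition takes the place of the log-HLS inequality for systems.

\begin{pro}\label{key}
Assume \eqref{sub}. There is $\theta<1$, depending only on $Q^*$, such that
\begin{equation}\label{coercive}
E^\ep[\bn]\geq(1-\theta)S_+[\bn]-C(1+V[\bn])\qquad\text{for all }\bn\in\Gamma,\ 0\leq\ep\leq1 .
\end{equation}
\end{pro}

\begin{proof}
Let $0<p<2$. Apply \eqref{Young} with $u=n_\al(x)$ and $v=p\,\ell(x-y)$, and integrate in $x$ over the disk $|x-y|<1$. Since $\int_{|z|<1}|z|^{-p}dz=2\pi/(2-p)$, we get
\begin{equation}\label{pot}
p\,|\ell*n_\al|_\infty\leq S_+[n_\al]+\frac{2\pi}{2-p}=:M_\al h_\al .
\end{equation}
In the interaction of $\al$ and $\beta$ we may apply this bound to either density. Therefore
\begin{equation}\label{pair}
p\iint\ell(x-y)n_\al(x)n_\beta(y)\,dxdy\leq M_\al M_\beta\min\{h_\al,h_\beta\}.
\end{equation}
Put $\JJ_s:=\{\al\in\II:h_\al>s\}$. Then $\min\{h_\al,h_\beta\}>s$ exactly when both indices lie in $\JJ_s$. The definition of $Q^*$, applied to each $\JJ_s$, gives
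\begin{equation}\label{layer}
\begin{aligned}
\sum_{\al,\beta}(b_{\al\beta})_+M_\al M_\beta\min\{h_\al,h_\beta\}
&=\int_0^\infty\sum_{\al,\beta\in\JJ_s}(b_{\al\beta})_+M_\al M_\beta\,ds\\
&\leq Q^*\int_0^\infty\sum_{\al\in\JJ_s}M_\al\,ds=Q^*\sum_\al M_\al h_\al .
\end{aligned}
\end{equation}
By \eqref{kernel}, $b_{\al\beta}K^\ep(z)\leq\frac1{2\pi}(b_{\al\beta})_+\ell(z)+|b_{\al\beta}||z|^2$. Together with \eqref{pair} and \eqref{layer}, this yields
\[
W^\ep[\bn]\leq\frac{Q^*}{4\pi p}\Big(S_+[\bn]+\frac{2\pi|\II|}{2-p}\Big)+CV[\bn].
\]
Since $Q^*<8\pi$, we can fix $p<2$ with $\theta:=Q^*/(4\pi p)<1$. Now \eqref{coercive} follows from \eqref{neg}.
\end{proof}

Estimate \eqref{pot} also shows that the integrals in \eqref{W} converge absolutely on $\Gamma$. We use it once more to take limits in the free energy.

\begin{lem}\label{lem:lsc}
Let $\ep\to0$ along a sequence. Suppose that $\bn^\ep\in\Gamma$, that $S_+[\bn^\ep]+V[\bn^\ep]\leq A$, and that $\bn^\ep\rightharpoonup\bn$ weakly in $L^1$. Then $\bn\in\Gamma$, $S_+[\bn]+V[\bn]\leq A$, and
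\[
S[\bn]\leq\liminf S[\bn^\ep],\qquad W[\bn]=\lim W^\ep[\bn^\ep].
\]
\end{lem}

\begin{proof}
An integral functional with a nonnegative continuous convex integrand is strongly lower semicontinuous on $L^1_+$ by Fatou's lemma, and hence weakly lower semicontinuous. This applies to $S_++V$. By \eqref{Young} it also applies to $\sum_\al\int(n_\al\log n_\al+|x|n_\al+e^{-|x|})$. The masses and first moments converge, so only the claim about $W$ remains.

Write $\bn^0:=\bn$ and let $0\leq\ep\leq\delta<1$. By \eqref{kernel}, $|K^\ep-K^\delta|\leq\ell\,\mathbf 1_{|z|<\delta}$. We split according to whether $n^\ep_\beta(y)\leq1/\delta$ or not, and on the second part we use \eqref{pot} with $p=1$ and \eqref{cheb}:
\[
\iint_{|x-y|<\delta}\ell(x-y)n^\ep_\al(x)n^\ep_\beta(y)\,dxdy\leq\frac{M_\al}\delta\int_{|z|<\delta}\ell\,dz+\frac{(A+2\pi)A}{\log(1/\delta)} .
\]
Thus $W^\ep[\bn^\ep]-W^\delta[\bn^\ep]\to0$ as $\delta\to0$, uniformly in $\ep\in[0,\delta]$. For fixed $\delta$, \eqref{product} gives $W^\delta[\bn^\ep]\to W^\delta[\bn]$. The claim follows.
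\end{proof}

\subsection{Construction of the solution}
\begin{proof}[Proof of Theorem \ref{main}]
Let $\bn^\ep$ be the solutions given by Lemma \ref{lem:reg}. We proceed in three steps.

\medskip\noindent
\textbf{$\bullet$ STEP \#1. Uniform bounds.}
The data $\bn^\ep(0)$ converge to $\bn_0$ in $L^1$ and have bounded second moments. By Jensen's inequality, the heat flow increases neither $S$ nor $S_+$. Lemma \ref{lem:lsc} then gives
\begin{equation}\label{E0}
\limsup_{\ep\to0}E^\ep[\bn^\ep(0)]\leq E[\bn_0].
\end{equation}
From now on $\ep$ is so small that $E^\ep[\bn^\ep(0)]\leq E[\bn_0]+1$. By \eqref{Vreg}, \eqref{Ereg} and Proposition \ref{key}, for every $T>0$,
\begin{equation}\label{bound1}
\sup_{0\leq t\leq T}\big(S_+[\bn^\ep(t)]+V[\bn^\ep(t)]\big)+\int_0^T\DD^\ep[\bn^\ep]\,dt\leq C_T .
\end{equation}

We need only one more estimate. At a fixed time $t\leq T$, put
\[
N:=\sum_\al|n^\ep_\al|_2^2<\infty,\qquad F:=\sum_\al\int\frac{|\na n^\ep_\al|^2}{n^\ep_\al}.
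\]
Expand the square in $\DD^\ep$, discard the term $n^\ep_\al|\na c^\ep_\al|^2$, and integrate by parts in the cross term. Since $|\Delta K^\ep|_1=1$, we find
\[
F\leq\DD^\ep+2\sum_{\al,\beta}b_{\al\beta}\int n^\ep_\al\,(-\Delta K^\ep)*n^\ep_\beta\leq\DD^\ep+2\bar bN .
\]
In the other direction, for $f=n^\ep_\al$ and $L>1$ we have $f^2\leq2(f-L)_+^2+2Lf$. The Sobolev inequality $|u|_2\leq|\na u|_1$ on $W^{1,1}(\rr^2)$ and the Cauchy-Schwarz inequality give
\[
|(f-L)_+|_2^2\leq\Big(\int_{\{f>L\}}|\na f|\Big)^2\leq\int_{\{f>L\}}f\cdot\int\frac{|\na f|^2}f .
\]
By \eqref{cheb} and \eqref{bound1}, therefore,
\[
N\leq\frac{2C_T}{\log L}\big(\DD^\ep+2\bar bN\big)+2LM .
\]
Choosing $\log L=8(1+\bar b)C_T$, we get $N\leq\DD^\ep+4LM$. After enlarging $C_T$,
\begin{equation}\label{bound2}
\sum_\al\int_0^T|n^\ep_\al|_2^2\,dt\leq C_T .
\end{equation}

\medskip\noindent
\textbf{$\bullet$ STEP \#2. The limit solves the equation.}
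For $\varphi\in C_c^\infty(\rr^2)$ and $0\leq s\leq t\leq T$, the Cauchy-Schwarz inequality and \eqref{bound1} give
\[
\Big|\int\varphi\,\big(n^\ep_\al(t)-n^\ep_\al(s)\big)\Big|\leq|\na\varphi|_\infty\int_s^t|j^\ep_\al|_1\leq|\na\varphi|_\infty\big(M_\al C_T(t-s)\big)^{1/2}.
\]
By \eqref{bound1}, the densities also stay in a weakly compact subset of $L^1$ on $[0,T]$. A diagonal argument yields a sequence $\ep\to0$ along which they converge weakly at all rational times. By the equicontinuity just shown,
\[
\bn^\ep(t)\rightharpoonup\bn(t)\quad\text{weakly in }L^1\text{ for every }t\geq0,
\]
and the limit is weakly continuous, with $\bn(0)=\bn_0$. By Lemma \ref{lem:lsc}, $\bn(t)\in\Gamma$ and $S_+[\bn]+V[\bn]\leq C_T$ on $[0,T]$. By weak lower semicontinuity and Fatou's lemma, $\bn^0:=\bn$ also satisfies \eqref{bound2}.

We turn to the drift. For $0\leq\ep\leq\delta\leq1$ we have $|\na K^\ep-\na K^\delta|_1\leq\int_{|z|<\delta}\frac{dz}{2\pi|z|}=\delta$. Hence
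\begin{equation}\label{near}
\int_0^T\big|n^\ep_\al\,(\na K^\ep-\na K^\delta)*n^\ep_\beta\big|_1\,dt\leq\delta\int_0^T|n^\ep_\al|_2|n^\ep_\beta|_2\,dt\leq C_T\delta .
\end{equation}
Taking $\ep=0$ and $\delta=1$ shows that $n_\al\na c_\al\in L^1(\rr^2\times(0,T))$. Now let $\phi(x,s)$ be a bounded continuous vector field. For fixed $\delta>0$, apply \eqref{product} with $\psi=\phi(x,s)\cdot\na K^\delta(x-y)$ at each time $s$, and use dominated convergence in $s$. Then let $\delta\to0$, using \eqref{near}. This proves that
\begin{equation}\label{drift}
\int_0^t\!\!\int n^\ep_\al\na c^\ep_\al\cdot\phi\to\int_0^t\!\!\int n_\al\na c_\al\cdot\phi\qquad\text{for every }t>0 .
\end{equation}
Passing to the limit in \eqref{reg}, we obtain the weak form of \eqref{PKS}:
\begin{equation}\label{weak}
\int\varphi\,n_\al(t)=\int\varphi\,n_{\al0}+\int_0^t\!\!\int n_\al(\Delta\varphi+\na c_\al\cdot\na\varphi),\qquad\varphi\in C_c^\infty(\rr^2).
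\end{equation}

\medskip\noindent
\textbf{$\bullet$ STEP \#3. The free energy and the second moment.}
Fix $t>0$ and put $d_\al:=\liminf_{\ep\to0}\int_0^t\!\int|j^\ep_\al|^2/n^\ep_\al$, which is finite by \eqref{bound1}. By \eqref{drift}, $j^\ep_\al\to j_\al=\na n_\al-n_\al\na c_\al$ in the sense of distributions. For a vector field $\phi\in C_c^\infty(\rr^2\times(0,t))$, the Cauchy-Schwarz inequality gives
\[
|\langle j_\al,\phi\rangle|^2=\lim_{\ep\to0}\Big|\int_0^t\!\!\int j^\ep_\al\cdot\phi\Big|^2\leq d_\al\int_0^t\!\!\int n_\al|\phi|^2 .
\]
By the Riesz representation theorem in $L^2(n_\al\,dxds)$, there is a vector field $w_\al$ with $j_\al=n_\al w_\al$ and $\int_0^t\!\int n_\al|w_\al|^2\leq d_\al$. In particular, $\na n_\al=n_\al w_\al+n_\al\na c_\al$ belongs to $L^1(\rr^2\times(0,t))$, and
\[
\int_0^t\DD[\bn]\,ds\leq\sum_\al d_\al\leq\liminf_{\ep\to0}\int_0^t\DD^\ep[\bn^\ep]\,ds .
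\]
Lemma \ref{lem:lsc} gives $E[\bn(t)]\leq\liminf E^\ep[\bn^\ep(t)]$. Adding these two inequalities and using \eqref{Ereg} and \eqref{E0}, we obtain \eqref{EI}. Thus $\bn$ is a global free energy solution.

It remains to check \eqref{virial}. In \eqref{weak} take $\varphi=R^2\varphi_1(x/R)$, where $\varphi_1\in C_c^\infty$ equals $|x|^2$ near the origin, and sum over $\al$. By the symmetry of $\bB$, the drift terms add up to
\[
\frac12\sum_{\al,\beta}b_{\al\beta}\int_0^t\!\!\iint\na K(x-y)\cdot\big(\na\varphi(x)-\na\varphi(y)\big)\,n_\al(x)n_\beta(y)\,dxdyds .
\]
Both $\varphi/|x|^2$ and $\na^2\varphi$ are bounded uniformly in $R$. As $R\to\infty$, we have $\varphi\to|x|^2$, $\Delta\varphi\to4$ and $\na K(x-y)\cdot(\na\varphi(x)-\na\varphi(y))\to-1/\pi$ for $x\neq y$. Dominated convergence gives
\[
V[\bn(t)]=V[\bn_0]+\Big(4M-\frac1{2\pi}\sum_{\al,\beta}b_{\al\beta}M_\al M_\beta\Big)t,
\]
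which is \eqref{virial}.
\end{proof}

\end{document}
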